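\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{Qu*}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}
\title[Smith inequality and more than two closed Reeb orbits]{The Smith inequality and more than two closed Reeb orbits on displaceable contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the number of closed Reeb orbits of nondegenerate contact forms on contact manifolds with displaceable exact contact embeddings, without any assumption on Conley-Zehnder indices. In dimension at least five, either of two mild conditions on the Betti numbers of the filling gives three closed Reeb orbits, and both together give four. A second estimate gives four orbits for subcritical and flexible Weinstein fillings with vanishing first Chern class, apart from a case in dimension five where the optimal bound is three.
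\end{abstract}

\keywords{Filtered symplectic homology, Smith inequality, index iteration formula, closed Reeb orbit}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Every Reeb flow on a closed 3-manifold has two closed orbits \cite{CH16}. Much less is known in higher dimensions, even for nondegenerate contact forms. Kang \cite{Kan13} found two closed Reeb orbits on a displaceable contact hypersurface when the domain it bounds satisfies one of two homological conditions, and Abreu, Gutt, Kang, and Macarini \cite{AGKM21} removed these conditions. The larger bounds in the literature put restrictions on the flow, usually on the indices of its orbits. Examples are convexity or dynamical convexity \cite{LZ02,GG20,CGG24} and the absence of good orbits in certain degrees \cite{DLLW18,GGM18,DX24,AM26}. In this paper we go beyond two orbits in the setting of \cite{Kan13}, with no restriction of this kind.

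Let $(\Sigma,\xi)$ be a closed connected contact manifold of dimension $2n-1$. An embedding of $\Sigma$ into an exact symplectic manifold $(W,d\lambda)$ is an {\em exact contact embedding} if $\Sigma$ bounds a compact domain $W_0\subset W$ and $\alpha-\lambda|_\Sigma$ is exact for some contact form $\alpha$ defining $\xi$. It is {\em displaceable} if a compactly supported Hamiltonian diffeomorphism of $W$ moves $\Sigma$ off itself. We say that $W$ is {\em convex at infinity} if it is exhausted by compact domains on whose boundaries $\lambda$ is a contact form. A contact form is {\em nondegenerate} if no closed Reeb orbit, simple or not, has $1$ as an eigenvalue of its linearized return map. When we count closed Reeb orbits, orbits with the same image are counted once.

\medskip
\noindent\textbf{Theorem A.} {\em Let $(\Sigma,\xi)$ have dimension $2n-1\geq5$ and admit a displaceable exact contact embedding into $(W,d\lambda)$, where $W$ is convex at infinity and $c_1(W)|_{\pi_2(W)}=0$. Let $\alpha$ be a nondegenerate contact form with $\alpha-\lambda|_\Sigma$ exact, and consider the conditions
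\begin{itemize}
\item[(i)] $H_i(W_0,\Sigma;\Q)\neq0$ for some odd $i$;
\item[(ii)] $H_2(W_0,\Sigma;\Q)=0$.
\end{itemize}
If one of them holds, $\alpha$ has at least three closed Reeb orbits contractible in $W_0$. If both hold, it has at least four. It also has at least four if $n\geq4$ and $H_2(W_0,\Sigma;\Q)=H_4(W_0,\Sigma;\Q)=0$.}
\medskip

Condition (i) is the first condition of \cite[Theorem A]{Kan13}. The second condition there is the vanishing of $H_i(W_0,\Sigma;\Q)$ for all even $i\leq 2n-4$. It implies (ii), and for $n\geq4$ it implies our last hypothesis. Kang asked whether his two conditions together force more than two orbits, and Theorem A shows that they force four when $n\geq3$. Irrational ellipsoids in $\C^3$ and $\C^4$ show that the bound three in dimension five and the bound four in dimension seven cannot be raised.

For a displaceable embedding, $H_{i+1}(W_0,\Sigma;\Q)$ is a summand of $H_i(\Sigma;\Q)$, see \cite[Lemma 3.4]{FSvK12}. Thus (ii) holds if $b_1(\Sigma)=0$, and the last hypothesis holds if $n\geq 4$ and $b_1(\Sigma)=b_3(\Sigma)=0$. Condition (ii) also holds whenever $W_0$ is Weinstein.

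Displaceability is used only to know that the symplectic homology of $W_0$ vanishes. Our second result is stated in this generality, in terms of the integer
$$
s(W_0):=\sum_j(n-j)\,b_j(W_0;\Q).
$$

\medskip
\noindent\textbf{Theorem B.} {\em Let $W_0$ be a Liouville domain of dimension $2n\geq4$ with nondegenerate boundary, $c_1(W_0)|_{\pi_2(W_0)}=0$, and $SH_*(W_0;\Q)=0$. Then there are at least $\min\{4,s(W_0)\}$ closed Reeb orbits contractible in $W_0$. More precisely, if there are fewer than $s(W_0)$, then there are two good ones of even Conley-Zehnder index and two good ones of odd Conley-Zehnder index.}
\medskip

If $W_0$ has rational homology only in even degrees, $s(W_0)$ equals the bound $r_M$ which Abreu and Macarini \cite{AM26} obtain under index assumptions.

\medskip
\noindent\textbf{Corollary B.} {\em Let $W_0$ be a subcritical or flexible Weinstein domain of dimension $2n\geq6$ with nondegenerate boundary and $c_1(W_0)|_{\pi_2(W_0)}=0$. Then there are at least four closed Reeb orbits contractible in $W_0$, unless $n=3$ and $b_1(W_0)=b_2(W_0)=0$. In that case there are at least three.}
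\medskip

For instance, there are four orbits on the subcritically fillable 5-manifolds $S^1\times S^4$ and $S^2\times S^3$. Both theorems rest on the following property of the {\em Morse type numbers} $c_k$, where $c_k$ is the number of good contractible closed Reeb orbits of index $k$. Here, exceptionally, different iterates of an orbit are counted separately.

\medskip
\noindent\textbf{Theorem C.} {\em In the setting of Theorem B, suppose that there are only finitely many closed Reeb orbits contractible in $W_0$. Then the good ones have positive mean index, and $c_k\leq c_{k+2}$ for all $k\in\Z$, with equality for $k\geq n$.}
\medskip

The strategy of combining a bound on the lengths of bars, the Smith inequality, and index recurrence is due to \c{C}ineli, Ginzburg, and G\"urel \cite{CGG24}, after Shelukhin's work on Hamiltonian diffeomorphisms \cite{She22}. In \cite[Theorems B and C]{CGG26} they prove that a flow with finitely many closed orbits has filtered symplectic homology of bounded dimension and, for nondegenerate star-shaped hypersurfaces, no orbit of negative mean index. We use their strategy to determine how the graded filtered homology changes at each period in certain long action intervals. We then compare the outcome with the homology of $W_0$.

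Our results fall short of the expected statement.

\begin{Qu*}
{\em Are there always at least $\max\{n,s(W_0)\}$ closed Reeb orbits in the setting of Theorem~B?}
\end{Qu*}

We cannot bound the defect $\rho$ of Section \ref{sec:defect} once each parity is represented by two orbits, and this is why our estimates stop at four. We also do not remove nondegeneracy or the assumption on $c_1$. If neither (i) nor (ii) holds, one pattern of Betti numbers remains for which we cannot improve on \cite{AGKM21}, see Remark \ref{rmk:exception}.

\section{Filtered symplectic homology}

From now on $(W_0,\lambda)$ is a Liouville domain as in Theorem B, with boundary $(\Sigma,\alpha)$. This covers Theorem A: we may add an exact form to $\lambda$ so that $\lambda|_\Sigma=\alpha$, and displaceability gives $SH_*(W_0;\Q)=0$ by \cite{CF09,CFO10,Rit13}, see \cite[Section 4.1]{Kan13}. We put
$$
\beta_i:=\dim H_i(W_0,\Sigma;\Q)=b_{2n-i}(W_0;\Q),\qquad P(q):=\sum_i\beta_iq^{i-n}.
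$$
Thus $\beta_0=0$, $\beta_{2n}=1$, and $s(W_0)=\sum_i(i-n)\beta_i$.

A closed Reeb orbit $y$ is the $m(y)$-fold cover of a simple one. It is {\em bad} if $m(y)$ is even and the simple orbit has an odd number of Floquet multipliers in $(-1,0)$. By a {\em good orbit} we shall always mean a closed Reeb orbit which is not bad and is contractible in $W_0$. We write $\A(y)$ for its period and $\mu(y)$ for its Conley-Zehnder index.

\subsection{Action windows}

Let $p$ be an odd prime. We denote by $V^t=V^t(W_0)$ and $V^{(a,b)}$ the symplectic homology of contractible loops with coefficients in $\F_p$, in the action windows $(-\infty,t)$ and $(a,b)$, where $t>0$ and $0<a<b$. We use the following standard properties, see \cite{BO09} and \cite[Section 2]{CGG24}, and \cite[Section 6]{Zha19} for the BV operator.

\begin{itemize}
\item[(S1)] For small $t>0$ we have $V^t_*\cong H_{*+n}(W_0,\Sigma;\F_p)$. There are exact sequences
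$$
\cdots\to V^a_*\to V^b_*\to V_*^{(a,b)}\stackrel{\p}{\to}V^a_{*-1}\to\cdots.
$$
\item[(S2)] If $(a,b)$ contains no period of a good orbit, then $V^{(a,b)}=0$. If it contains exactly one such period $T$, then $V^{(a,b)}=\bigoplus_yL(y)$, where $y$ runs over the good orbits of period $T$. The local homology $L(y)$ has a basis $\check y,\hat y$ in degrees $\mu(y),\mu(y)+1$.
\item[(S3)] The BV operator $\mathcal D$, of degree one, acts on these groups and commutes up to sign with the maps in (S1). On $L(y)$ it satisfies $\mathcal D\check y=\pm m(y)\hat y$.
\end{itemize}

We call $t>0$ {\em regular} if it is not the period of a good orbit. By (S1) and (S2), $V^t$ is defined and locally constant on the set of regular values. We set
$$
P_t(q):=\sum_k\dim V^t_k\,q^k,\qquad f(t):=P_t(1),
$$
and suppress the dependence on $p$. If $p$ is large and $t$ is small, then $P_t=P$.

The next lemma is well known, see \cite{GS18}. We recall the proof because we need a constant independent of $p$.

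\begin{Lem}\label{lem:bars}
There is $K>0$ such that $V^t\to V^{t+K}$ vanishes for all $t>0$ and all large $p$.
\end{Lem}
\begin{proof}
The unit of $SH_*(W_0;\Z)$ is torsion since $SH_*(W_0;\Q)=0$. Hence for some $N\in\N$ and $K>0$, $N$ times the unit vanishes already in action less than $K$. If $p\nmid N$, the unit is then zero in $V^K$. The map $V^t\to V^{t+K}$ is the pair-of-pants product with this class.
\end{proof}

\begin{Thm}[Smith inequality \cite{Sei15,SZ21}]\label{thm:smith}
For any Liouville domain $U$ and any $t>0$ such that $t$ and $pt$ are not periods of closed Reeb orbits on $\p U$,
$$
\dim V^{pt}(U)\geq\dim V^t(U).
$$
\end{Thm}

This is the inequality of \cite{SZ21} for a Hamiltonian of slope $t$ at infinity, see \cite{CGG24} for its formulation in symplectic homology. It holds for contractible loops separately. Indeed, it comes from the injectivity of the map into Tate homology which sends $x$ to the equivariant product of $p$ copies of $x$, and a pair of pants with contractible inputs has a contractible output. By local constancy, $f(pt)\geq f(t)$ whenever $t$ and $pt$ are regular.

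\subsection{Crossing a period}

The next proposition shows that equality in the Smith inequality determines how $P_t$ changes. Several orbits are allowed to have the same period.

\begin{Prop}\label{prop:crossing}
Let $y_1,\dots,y_N$ be the good orbits of period $T$, and assume that $p$ divides none of the $m(y_j)$. Then $T/p$ is regular. If $f(T-\delta)=f(T+\delta)=f(T/p)$ for small $\delta>0$, then
$$
P_{T+\delta}-P_{T-\delta}=(q-q^{-1})\sum_{j=1}^Nq^{\mu(y_j)}.
$$
\end{Prop}
\begin{proof}
The $p$-fold cover of a good orbit is good, so $T/p$ is regular. Take $\delta$ so small that $T$ is the only period of a closed Reeb orbit in $[T-2\delta,T+2\delta]$ and that $t/p$ is regular for all $t$ in this interval. Consider the connecting map
$$
\p:\bigoplus_{j}L(y_j)\longrightarrow V^{T-\delta}.
$$
We claim that $\rk\p|_{L(y)}\leq1$ for each $y\in\{y_1,\dots,y_N\}$.

To see this we shorten $y$. By nondegeneracy, finitely many closed Reeb orbits have period at most $T+2\delta$. Choose $g:\Sigma\to[0,1]$ equal to $1$ near $y$ and to $0$ near those of them whose image differs from that of $y$. Let $W_\epsilon\subset W_0$ be the subdomain whose boundary carries the form $(1-\epsilon g)\alpha$. For small $\epsilon>0$, the Arzel\`a-Ascoli theorem and nondegeneracy show that no new closed orbits of period at most $T+3\delta/2$ appear. The periods of orbits with the same image as $y$ are multiplied by $1-\epsilon$, and the others do not change.

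The domain $W_\epsilon$ lies between $W_0$ and its rescaling by $1-\epsilon$. Hence, for small $\epsilon$, continuation identifies the sequences (S1) of $W_0$ and $W_\epsilon$ for the window $(T-\delta,T+\delta)$. It also identifies $V^{t/p}(W_\epsilon)$ with $V^{T/p}(W_0)$ for $|t-T|\leq\delta$. The Floer and continuation trajectories between generators in this window have energy $O(\epsilon)$. By Gromov compactness, for small $\epsilon$ each of them stays in an isolating neighborhood of a single orbit. The identification therefore respects the splitting into local homologies.

Now take $t\in((1-\epsilon)T,T)$ with $t/p$ not a period on $\p W_\epsilon$. Then $V^{(T-\delta,t)}(W_\epsilon)$ corresponds to the summand $L(y)$, and its connecting map corresponds to $\p|_{L(y)}$. By exactness and Theorem \ref{thm:smith} for $W_\epsilon$,
$$
f(T-\delta)+2-2\rk\p|_{L(y)}=\dim V^t(W_\epsilon)\geq\dim V^{t/p}(W_\epsilon)=f(T/p)=f(T-\delta).
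$$
This proves the claim.

By (S3) we have $m(y)\p\hat y=\pm\mathcal D\p\check y$. If $\p\hat y\neq0$, then $\p\check y\neq0$ as well. These two classes have different degrees, which contradicts the claim. Hence $\p\hat y_j=0$ for all $j$. On the other hand, $f(T+\delta)=f(T-\delta)+2N-2\rk\p$ gives $\rk\p=N$. So $\p$ is injective on the span of the $\check y_j$. Thus each $y_j$ removes one dimension in degree $\mu(y_j)-1$ and adds one in degree $\mu(y_j)+1$.
\end{proof}

\subsection{Morse inequalities}

The positive $S^1$-equivariant symplectic homology of contractible loops, over $\Q$, is the homology of a complex generated by the good orbits and graded by $\mu$, see \cite[Proposition 3.3]{GG20}. Let $h_k$ be its dimension in degree $k$. Since $SH_*(W_0;\Q)=0$, we have by \cite{BO17} and \cite[Section 4.1]{Kan13}
\begin{equation}\label{eq:h}
\sum_kh_kq^k=\frac{q\,P(q)}{1-q^2},\qquad\text{that is,}\qquad h_k=\beta_{k+n-1}+\beta_{k+n-3}+\cdots.
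\end{equation}
If all $c_k$ are finite and $Q_k\geq0$ is the rank of the differential from degree $k+1$ to degree $k$, then
\begin{equation}\label{eq:morse}
c_k=h_k+Q_k+Q_{k-1}.
\end{equation}

\section{Index iteration formula}

Theorems A and B are trivial if there are infinitely many good orbits with distinct images, so we assume from now on that there are only $r<\infty$ images. For each image let $\gamma_i$ be the shortest contractible closed orbit with that image. The orbits $\gamma_1,\dots,\gamma_r$ are good, and every good orbit is an iterate of one of them. We put $T_i:=\A(\gamma_i)$.

Let $\gamma$ be one of the $\gamma_i$. By Long's iteration formula \cite[Chapter 8]{Lon02} there are $a\in\Z$, $0\leq e\leq n-1$, and $\theta_1,\dots,\theta_e\in(0,1)\setminus\Q$ such that
\begin{equation}\label{eq:iteration}
\mu(\gamma^k)=ka+\sum_{j=1}^e\big(2\lfloor k\theta_j\rfloor+1\big)=k\Delta(\gamma)+\sum_{j=1}^e\big(1-2\{k\theta_j\}\big).
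\end{equation}
Here $\Delta(\gamma)=a+2\sum_j\theta_j$ is the mean index and $\{\cdot\}$ is the fractional part. In particular $|\mu(\gamma^k)-k\Delta(\gamma)|\leq n-1$. Formula \eqref{eq:iteration} extends to negative $k$ if we set $\mu(\gamma^{-k}):=-\mu(\gamma^k)$.

We call $\gamma$ {\em alternating} if $a$ is odd. In that case exactly the odd iterates of $\gamma$ are good, and otherwise all iterates are good. In both cases the good iterates have the same index parity as $\gamma$.

The following is a simple form of index recurrence \cite{LZ02,GG20,CGG24}.

\begin{Prop}\label{prop:recurrence}
For every $S\in\N$ and $\epsilon>0$ there is $\ell>0$ with the following property. Each interval of length $\ell$ lying sufficiently far to the right contains a number $T$ for which there are even integers $k_i>S$ and $d_i$, $1\leq i\leq r$, with
$$
|k_iT_i-T|<\epsilon,\qquad|d_i-k_i\Delta(\gamma_i)|<\epsilon,\qquad|\mu(\gamma_i^{k_i})-d_i|\leq n-1,
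$$
$$
\mu(\gamma_i^{k_i+l})=d_i+\mu(\gamma_i^l)\quad\text{for }0<|l|\leq S.
$$
\end{Prop}
\begin{proof}
Write $a_i$ and $\theta_{ij}$ for the data of $\gamma_i$ in \eqref{eq:iteration}. For each $\delta>0$, consider the $T\in\R$ such that all $T/2T_i$ and $T\theta_{ij}/T_i$ are within $\delta$ of integers. These are return times of a linear flow on a torus, so they occur with bounded gaps. Let $k_i$ be the even integer nearest to $T/T_i$. Then $k_i\theta_{ij}$ is within $3\delta$ of an integer $z_{ij}$. Put $d_i:=k_ia_i+2\sum_jz_{ij}$. For small $\delta$ we have $\lfloor(k_i+l)\theta_{ij}\rfloor=z_{ij}+\lfloor l\theta_{ij}\rfloor$ whenever $0<|l|\leq S$, and all assertions follow from \eqref{eq:iteration}.
\end{proof}

Next we show that a single orbit can cover the integers of its parity evenly only in two ways.

\begin{Prop}\label{prop:single}
Let $\gamma$ be one of the $\gamma_i$, with $\Delta(\gamma)>0$. Suppose that for some $m\geq1$, every large integer congruent to $\mu(\gamma)$ modulo $2$ is the index of exactly $m$ good iterates of $\gamma$. Then $m=1$, and the indices of the good iterates are either $1,3,5,\dots$ or $2,4,6,\dots$.
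\end{Prop}
\begin{proof}
Let $\nu=2$ if $\gamma$ is alternating and $\nu=1$ otherwise, so the good iterates are those with $k\equiv1$ modulo $\nu$. It suffices to prove that $\mu(\gamma^k)=k\Delta(\gamma)$ for these $k$, since then $m=1$ and $\nu\Delta(\gamma)=2$. This is clear if $e=0$. Otherwise put
$$
\theta=(\theta_1,\dots,\theta_e)\in\R^e/\Z^e,\qquad \phi(x):=\sum_j(1-2\{x_j\}).
$$
Let $G$ be the closure of $\nu\Z\theta$, let $G^0$ be its identity component, and let $X:=\theta+G$. We have to show that $\phi(k\theta)=0$ for $k\equiv1$ modulo $\nu$. As $\phi$ is continuous at these points of $X$, it is enough to show that $\phi=0$ almost everywhere on $X$.

For $x\in\R^e$ lying over $X$ and $l\in\Z$, consider the even integer
$$
u_l(x):=\nu la+2\sum_j\lfloor x_j+\nu l\theta_j\rfloor.
$$
The difference $u_l(x)-\nu l\Delta(\gamma)$ is bounded in $l$, locally uniformly in $x$. So a given value can be taken by only finitely many $u_l$ near a given point. We say that $x$ is {\em on the $l$-th wall} if $x_j+\nu l\theta_j\in\Z$ for some $j$.

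If $x$ is on no wall, the sequence $(u_l(x))_{l\in\Z}$ takes every even value exactly $m$ times. Indeed, modulo $\Z^e$ the point $x$ is a limit of points $k\theta$ with $k\to\infty$ and $k\equiv1$ modulo $\nu$. By \eqref{eq:iteration}, for such $k$ the difference $\mu(\gamma^{k+\nu l})-u_l(x)$ is independent of $l$ in any prescribed finite range, and it equals $k\Delta(\gamma)+O(1)$. So the assertion follows from the hypothesis.

Since each $\theta_j$ is irrational, no coordinate is constant on $G^0$. Choose $v\in\Z^e$ tangent to $G^0$ with all $v_j\neq0$. We claim that for almost every $x$, no point of the line $x+\R v$ is on two different walls. If a point of this line is on the $l$-th wall through the coordinate $i$ and on the $l'$-th wall through the coordinate $j$, then
$$
\chi(x):=v_jx_i-v_ix_j\equiv\nu(l'v_i\theta_j-lv_j\theta_i)\mod\Z.
$$
If the character $\chi$ is not trivial on $G^0$, these countably many equations define a null set in $X$. If it is trivial on $G^0$, it takes only rational values on $G$ and on $X$. Then $v_i\theta_j-v_j\theta_i\in\Q$, hence $(l'-l)\nu v_j\theta_i\in\Q$, and so $l=l'$. This proves the claim.

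Take $x$ as in the claim and on no wall. When $x+tv$ crosses the $0$-th wall, every $u_l$ with $l\neq0$ is locally constant. Each value is taken $m$ times before and after the crossing, so $u_0$ does not jump either. Therefore
$$
\phi(x+tv)=u_0(x+tv)+e-2\sum_j(x_j+tv_j)
$$
agrees with an affine function of $t$ outside a discrete set. It is $1$-periodic, hence constant there. Its mean over $[0,1]$ is zero because all $v_j\neq0$. Thus $\phi(x)=0$.
\end{proof}

\section{Proofs of the main results}

\subsection{Morse type numbers}

We call $\kappa_i:=\Delta(\gamma_i)/T_i$ the {\em slope} of $\gamma_i$ and of its iterates. A good orbit $y$ of slope $\kappa$ satisfies $|\mu(y)-\kappa\A(y)|\leq n-1$.

By Lemma \ref{lem:bars} and (S1), $V^t$ injects into $V^{(t-K,t)}$ for $t>K$. An interval of length $K$ contains the periods of a bounded number of good orbits. Hence there is $B\geq n$, independent of $t$ and of the large prime $p$, such that
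\begin{equation}\label{eq:bounds}
\begin{gathered}
f(t)\leq B\quad\text{for all regular }t,\\
V_k^t=0\quad\text{if }t>K\text{ and }|k-\kappa_it|>B\text{ for all }i.
\end{gathered}
\end{equation}

\begin{Lem}\label{lem:interval}
Given $L>0$, for every sufficiently large $p$ there are open intervals $J$ of length $L$, arbitrarily far to the right, on which $f=\max f$ and
\begin{equation}\label{eq:steps}
P_b-P_a=(q-q^{-1})\sum_{y\text{ good},\ a<\A(y)<b}q^{\mu(y)}\qquad\text{for all regular }a<b\text{ in }J.
\end{equation}
\end{Lem}
\begin{proof}
Let $p$ be so large that it divides no $m(\gamma_i)$ and that $p\min_iT_i\geq(r+1)L$. By \eqref{eq:bounds}, $f$ attains its maximum on some open interval $I$. By the Smith inequality, $f=\max f$ at all regular points of $p^jI$, for every $j\geq0$. For large $j$, the interval $p^jI$ contains an open interval of length $(r+1)L$. This contains at most one point of each set $pT_i\N$, so it has a subinterval $J$ of length $L$ which contains none. Proposition \ref{prop:crossing} applies at every period $T\in J$ of a good orbit, because $T/p\in p^{j-1}I$.
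\end{proof}

If $J$ is far enough to the right, the sets $\kappa J+[-B,B]$ belonging to different slopes $\kappa$ are disjoint, and we always choose $J$ in this way. For $t\in J$ let $P_t^\kappa$ be the part of $P_t$ with degrees in $\kappa J+[-B,B]$. Then $P_t=\sum_\kappa P_t^\kappa$, the degrees of $P^\kappa_t$ are within $B$ of $\kappa t$, and \eqref{eq:steps} holds for each slope separately.

\begin{Prop}\label{prop:structure}
All $\Delta(\gamma_i)$ are positive, so that $M(q):=\sum_kc_kq^k$ is a formal Laurent series. Put $R(q):=(q^{-1}-q)M(q)$. Then the following hold.
\begin{itemize}
\item[(1)] $R$ is a Laurent polynomial with nonnegative coefficients.
\item[(2)] $\max f=R(1)$ for all large $p$.
\item[(3)] To each non-alternating $\gamma_i$ one can assign an integer $\sigma_i\equiv\mu(\gamma_i)$ modulo $2$, with $|\sigma_i|\leq n-1$, so that
$$
R(q)-R(q^{-1})=(q-q^{-1})\sum_{\gamma_i\text{ non-alternating}}q^{\sigma_i}.
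$$
\end{itemize}
\end{Prop}
\begin{proof}
\underline{Step 1}. We prove that all slopes are positive. Let $\kappa=\kappa_i$, take $J$ from Lemma \ref{lem:interval}, and take regular $a<b$ in $J$ with $b-a\geq L-1$. Let $N$ be the number of good orbits of slope $\kappa$ with period in $(a,b)$. Evaluating the $\kappa$-part of \eqref{eq:steps} at $q=1$ gives $P_a^\kappa(1)=P_b^\kappa(1)=:m\leq B$. Differentiating it at $q=1$ gives
$$
2N=(P_b^\kappa)'(1)-(P_a^\kappa)'(1)\leq m\kappa(b-a)+2B^2.
$$
If $\kappa\leq0$, then $N\leq B^2$. But $N\geq(L-1)/2T_i-1$, which is a contradiction for large $L$.

\smallskip
\noindent\underline{Step 2}. Let $\tau:=\frac12\min_iT_i$, and let $w>\tau$ be a multiple of no $T_i$. Denote by $M^\kappa$ the sum of $q^{\mu(y)}$ over the good orbits of slope $\kappa$, and by $M_w^\kappa$ the sum over those of period less than $w$. Put $R^\kappa:=(q^{-1}-q)M^\kappa$.

Apply Proposition \ref{prop:recurrence} with $S>w/\min_i T_i$ and with $\epsilon$ small. Then apply Lemma \ref{lem:interval} with $L=\ell+2w+2$. For every large $p$ we obtain $T$, $k_i$, $d_i$ as in that proposition, with $[T-w,T+w]\subset J$. Since $|d_i-\kappa_iT|<(1+\kappa_i)\epsilon<1/2$, the integer $d_i$ depends only on the slope of $\gamma_i$. Fix a slope $\kappa$ and call this integer $d$.

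The good orbits of slope $\kappa$ with period in $(T-w,T+w)$ are the $\gamma_i^{k_i+l}$ with $\kappa_i=\kappa$ and $|l|T_i<w$, where $l$ is odd if $\gamma_i$ is alternating. Their periods lie below $T-\tau$, in $(T-\tau,T+\tau)$, or above $T+\tau$ according as $l<0$, $l=0$, or $l>0$. With $\sigma_i:=\mu(\gamma_i^{k_i})-d_i$, formula \eqref{eq:steps} gives
\begin{align}
q^{-d}P^\kappa_{T+\tau}&=q^{-d}P^\kappa_{T+w}+(q^{-1}-q)M_w^\kappa(q),\label{eq:right}\\
q^{-d}P^\kappa_{T-\tau}&=q^{-d}P^\kappa_{T-w}+(q-q^{-1})M_w^\kappa(q^{-1}),\label{eq:left}\\
q^{-d}\big(P^\kappa_{T+\tau}-P^\kappa_{T-\tau}\big)&=(q-q^{-1})\sum_{\kappa_i=\kappa,\ \gamma_i\text{ non-alternating}}q^{\sigma_i}.\label{eq:middle}
\end{align}
Both $q^{-d}P^\kappa_{T+w}$ and $(q^{-1}-q)(M^\kappa-M_w^\kappa)$ have only terms of degree at least $\kappa w-B-1$. By \eqref{eq:right}, $R^\kappa$ therefore agrees with $q^{-d}P^\kappa_{T+\tau}$ in all lower degrees. The latter polynomial has nonnegative coefficients, and its degrees are at most $\kappa\tau+B+1$ in absolute value. This bound does not depend on $w$, and $w$ can be arbitrarily large. Hence $R^\kappa$ is a Laurent polynomial with nonnegative coefficients, and for large $w$
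$$
q^{-d}P^\kappa_{T+\tau}=R^\kappa(q).
$$
In the same way \eqref{eq:left} gives $q^{-d}P^\kappa_{T-\tau}=R^\kappa(q^{-1})$. Fix such a $w$ and sum over all slopes. This proves (1). Assertion (2) follows from $R(1)=f(T+\tau)=\max f$, and (3) follows from \eqref{eq:middle}.
\end{proof}

\noindent\textbf{Proof of Theorem C.}
The coefficient of $q^{k+1}$ in $R$ is $c_{k+2}-c_k$. So by Proposition \ref{prop:structure} we have $c_k\leq c_{k+2}$ for all $k$, and $c_k$ is eventually constant along each parity class. Say that an integer $k$, or a good orbit of index $k$, is of {\em type $+$} if $k\equiv n+1$ modulo $2$ and of {\em type $-$} otherwise. Let $m_\pm$ be the eventual value of $c_k$ for $k$ of type $\pm$. Then $R(1)=m_++m_-$.

Let $C_k$ be the number of non-alternating $\gamma_i$ with $\sigma_i=k$. Summing the coefficients of $q^{k+1},q^{k+3},\dots$ in Proposition \ref{prop:structure}\,(3), we get
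\begin{equation}\label{eq:C}
C_k=m_\pm-c_k-c_{-k}\qquad\text{for $k$ of type $\pm$}.
\end{equation}
For $k\geq n$ we have $C_k=0$, and $c_{-k}=0$ because the mean indices are positive. Hence $c_k=m_\pm$ for these $k$.\hfill$\square$

\subsection{The defect}\label{sec:defect}

Let $r_\pm$ be the number of $\gamma_i$ of type $\pm$, so that $r=r_++r_-$. By Theorem C, Proposition \ref{prop:single}, and the definition of $C_k$,
\begin{equation}\label{eq:count}
r_\pm\geq\min\{m_\pm,2\},\qquad r_\pm\geq\sum_{k\text{ of type }\pm}C_k.
\end{equation}
Let $\beta_+$ and $\beta_-$ be the sums of the $\beta_i$ over even and odd $i$ respectively. Note that $\beta_+\geq1$, and that condition (i) of Theorem A means $\beta_-\geq1$.

By \eqref{eq:h} and \eqref{eq:morse}, $Q_k+Q_{k-1}=m_\pm-\beta_\pm$ for large $k$ of type $\pm$. If these two constants were different, $Q_k$ would tend to $-\infty$ along one parity class. So we can define the {\em defect}
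$$
\rho:=m_+-\beta_+=m_--\beta_-\geq0.
$$
For $k\in\Z$ put
$$
D_k:=(\beta_{n+k+1}+\beta_{n+k+3}+\cdots)-(\beta_{n-k-1}+\beta_{n-k-3}+\cdots).
$$
Then $D_k=D_{-k}$ and $\sum_kD_k=\sum_i(i-n)\beta_i=s(W_0)$. Substituting \eqref{eq:h} and \eqref{eq:morse} into \eqref{eq:C} yields
\begin{equation}\label{eq:main}
C_k=D_k+\rho-(Q_k+Q_{k-1})-(Q_{-k}+Q_{-k-1}).
\end{equation}

The Morse inequalities alone would allow nonzero $Q_k$ in low degrees when $\rho=0$. The Smith inequality rules this out.

\begin{Prop}\label{prop:perfect}
If $\rho=0$, then all $Q_k$ vanish, and so $C_k=D_k$ for every $k$.
\end{Prop}
\begin{proof}
For large $p$, Proposition \ref{prop:structure}\,(2) gives $\max f=\beta_++\beta_-=P(1)$. Since $f(t)=P(1)$ for small $t$, the Smith inequality gives $f\geq P(1)$ everywhere. So $f$ is constant.

Fix a regular $t>K$ and take $p$ so large that it divides the multiplicity of no good orbit of period less than $t$. Proposition \ref{prop:crossing} applies at all these periods, and therefore
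$$
P_t=P+(q-q^{-1})\sum_{y\text{ good},\ \A(y)<t}q^{\mu(y)}.
$$
By \eqref{eq:bounds} and the positivity of the slopes, the lowest degree of $P_t$ tends to infinity with $t$, uniformly in $p$. Hence $P=(q^{-1}-q)M$. By \eqref{eq:h} this says that $c_k=h_k$ for all $k$.
\end{proof}

\begin{Prop}\label{prop:one}
Suppose that $\rho\geq1$ and $\min\{r_+,r_-\}\leq1$. Then $r_-=1$, $\rho=1$, and $\beta_-=0$. Moreover, for $k$ of type $-$,
\begin{equation}\label{eq:Q}
Q_k+Q_{k-1}=\begin{cases}1&\text{if }k\geq1,\\0&\text{if }k\leq0,\end{cases}
\end{equation}
and $r_+\geq s(W_0)-1$.
\end{Prop}
\begin{proof}
We have $m_+=\beta_++\rho\geq2$, so $r_+\geq2$ by \eqref{eq:count}. Hence $r_-\leq1$. As $m_-=\beta_-+\rho\geq1$, \eqref{eq:count} forces $r_-=m_-=\rho=1$ and $\beta_-=0$. By Proposition \ref{prop:single}, for $k$ of type $-$ we have $c_k=1$ if $k\geq1$ and $c_k=0$ otherwise. Also $h_k=0$ for these $k$, so \eqref{eq:Q} follows from \eqref{eq:morse}.

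Now sum \eqref{eq:main} over the $N+1$ integers $k$ of type $+$ with $|k|\leq N$, where $N$ is large and of type $+$. Since $\beta_-=0$, the $D_k$ in this sum add up to $s(W_0)$. By \eqref{eq:Q}, $\sum_{i\leq N}Q_i=Q_N+\lfloor N/2\rfloor$ and $Q_N\leq1$. Therefore
$$
r_+\geq\sum_{k\text{ of type }+}C_k=s(W_0)+N+1-2Q_N-2\lfloor N/2\rfloor\geq s(W_0)-1.\qedhere
$$
\end{proof}

\subsection{Lower bounds}\quad\\[-1.5ex]

\noindent\textbf{Proof of Theorem B.}
It suffices to show that $r\geq s(W_0)$ if $\min\{r_+,r_-\}\leq1$. If $\rho=0$, then \eqref{eq:count} and Proposition \ref{prop:perfect} give $r\geq\sum_kD_k=s(W_0)$. If $\rho\geq1$, Proposition \ref{prop:one} gives $r=r_++1\geq s(W_0)$.\hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary B.}
The symplectic homology of $W_0$ vanishes by \cite{Cie02,BEE12,MS18}. Since $b_j(W_0)=0$ for $j>n$, we have $s(W_0)\geq n+(n-1)b_1(W_0)+(n-2)b_2(W_0)$. Now apply Theorem B.\hfill$\square$

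\medskip
\noindent\textbf{Proof of Theorem A.}
Recall that $n\geq3$.

\smallskip
\noindent\underline{Case 1}. Suppose that $\rho=0$. By Proposition \ref{prop:perfect},
\begin{equation}\label{eq:top}
C_{\pm(n-1)}=1,\qquad C_{\pm(n-3)}=1+\beta_{2n-2}-\beta_2.
\end{equation}
These degrees are of type $+$, so $r_+\geq2$ by \eqref{eq:count}. If (ii) holds, then $r_+\geq3$, and $r_+\geq4$ when $n\geq4$. If (i) holds, then $m_-\geq1$ and hence $r_-\geq1$. Together these inequalities give all assertions of the theorem.

\smallskip
\noindent\underline{Case 2}. Suppose that $\rho\geq1$. Then $m_+\geq2$ and $m_-\geq1$, so $r\geq3$ by \eqref{eq:count}. If (i) holds, then $m_-\geq2$ and so $r\geq4$.

It remains to show that $r\geq4$ when $n\geq4$ and $\beta_2=\beta_4=0$. We may assume that $r_-=1$, so Proposition \ref{prop:one} applies. In particular $\beta_-=0$, and so $\beta_i=0$ for all $i\leq5$. If $n\in\{4,5\}$, it follows that $s(W_0)\geq n$, and Theorem B gives $r\geq4$.

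Let $n\geq6$ and $k\in\{n-1,n-3,n-5\}$. Then $k\geq1$ and $D_k\geq\beta_{2n}=1$. By \eqref{eq:Q}, $Q_i=0$ for $i<0$, so \eqref{eq:main} gives $C_k\geq2-Q_k-Q_{k-1}$. Using \eqref{eq:Q} again,
$$
C_{n-1}+C_{n-3}+C_{n-5}\geq6-Q_{n-1}-(Q_{n-2}+Q_{n-3})-(Q_{n-4}+Q_{n-5})-Q_{n-6}\geq2.
$$
Since $C_{-k}=C_k$ by \eqref{eq:C}, we conclude that $r_+\geq4$.\hfill$\square$

\begin{Rmk}\label{rmk:exception}
Case 2 gives three orbits with no condition on $W_0$. In Case 1, \eqref{eq:top} gives three orbits unless $\beta_2=\beta_{2n-2}+1$. So for $n\geq3$, a nondegenerate form in the setting of Theorem B can have exactly two contractible closed Reeb orbits only if $W_0$ has no rational homology in odd degrees and $b_{2n-2}(W_0)=b_2(W_0)+1$. We do not know whether such a domain exists.
\end{Rmk}

\end{document}
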